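# Symmetrization and weak transport for uniformly ergodic Markov chains, with applications to oracle inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the empirical process of a uniformly ergodic Markov chain is controlled by the ordinary Rademacher average of its trajectory, with one sign per observation. The price of dependence is a factor $\sqrt\tau\,\log\log(n/\tau)$, where $\tau$ is the Doeblin time. This factor is optimal, and a spectral gap cannot replace uniform ergodicity. We also show that the supremum concentrates around its mean with the variance of the central limit theorem and with no logarithmic term. This follows from a new weak transport inequality for $\phi$-mixing sequences, in which the weights are evaluated at both ends of the coupling. We deduce oracle inequalities with fast rates for empirical risk minimization over arbitrary bounded classes.

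## 1. Introduction

Let $X_1,\dots,X_n$ take values in a Polish space $E$, let $\mathcal G$ be a countable, uniformly bounded class of measurable functions, and let $(\varepsilon_j)$ be independent signs. Set
$$
Z_n=\sup_{g\in\mathcal G}\Big|\sum_{j=1}^n\big(g(X_j)-\mathbb Eg(X_j)\big)\Big|,\qquad 
R_n=\mathbb E\sup_{g\in\mathcal G}\Big|\sum_{j=1}^n\varepsilon_jg(X_j)\Big|.
$$
For iid observations, two inequalities govern $Z_n$. The first is symmetrization, $\mathbb EZ_n\le 2R_n$. The second is Talagrand's inequality [23], sharpened in [4, 9]: if $|g|\le1$ and $\sigma^2=\sup_g\operatorname{Var}g(X_1)$, then with probability at least $1-2e^{-x}$,
$$
|Z_n-\mathbb EZ_n|\le C\big(\sqrt{(n\sigma^2+\mathbb EZ_n)x}+x\big).
$$
The theory of fast rates in statistical learning is built on this pair [2, 10].

Marton's transport method [16] gives dimension free concentration for dependent data. Samson [21] extended it to $\phi$-mixing sequences, and Wintenberger [24] to general metrics and classical time series. The oracle inequalities of [24] concern least squares. They are obtained by a PAC-Bayesian argument that avoids $Z_n$, whose expectation is hard to estimate under dependence.

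Indeed, only substitutes for the two inequalities above have been available. Independent blocks [25, 18] must have length of order $\tau\log n$, which costs a factor $\sqrt{\tau\log n}$ in symmetrization. Bertail and Portier [3] attach the signs to regeneration cycles instead of observations. Dagan *et al.* [5] use Gaussian averages under a strengthened Dobrushin condition.

As for concentration, Samson's inequality has the variance term $\mathbb E\sum_j\sup_g g(X_j)^2$, which is of order $n$ for rich classes however small $\sigma$ is. Whether the supremum can be taken outside the sum was left open there. Adamczak [1] obtains the asymptotic variance for geometrically ergodic chains with a one-step minorization. His bound has a constant in front of $\mathbb EZ_n$ and a factor $\log n$, which he shows to be necessary in that class. For a single function, see [12, 14, 20].

In this paper we establish both inequalities for all uniformly ergodic chains. We assume Doeblin's condition: there are $m\ge1$, $\delta>0$ and probability measures $\nu_j$ such that
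$$
\mathbb P(X_{j+m}\in\cdot\mid X_j=x)\ge\delta\nu_j\qquad\text{for all } j\ge0,\ x\in E. \tag{D}
$$
We put $\tau=m/\delta$ and $L_n=\log\log(n/\tau+20)$. For homogeneous chains, (D) is equivalent to uniform ergodicity [17, Theorem 16.0.2]. For finite reversible chains, the best $\tau$ is of the order of the mixing time [13].

Our first main result, Theorem 4.1, is the symmetrization inequality
$$
\mathbb EZ_n\le C\sqrt\tau\,L_n\,R_n. \tag{1.1}
$$
The two factors $\sqrt\tau$ and $L_n$ are needed simultaneously (Proposition 4.2). The factor $L_n$ disappears if $R_n$ is replaced by its worst case over samples. Under a spectral gap, even one close to $1$, the ratio $\mathbb EZ_n/R_n$ can be of order $\sqrt n$, as for arbitrary sequences (Example 4.3).

Our second main result, Theorem 3.5, states that for homogeneous chains, $|g|\le1$ and $x\ge1$, with probability at least $1-2e^{-x}$,
$$
|Z_n-\mathbb EZ_n|\le C\big(\sqrt{(n\sigma^2+\tau\,\mathbb EZ_n)x}+\tau x\big). \tag{1.2}
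$$
Here $\sigma^2$ is the supremum of the *asymptotic* variances. The proof rests on a weak transport inequality, Theorem 3.1, which does not use the Markov property. For the $\phi$-mixing sequences of [21], it also moves the supremum outside the sum.

Numerical constants are not tracked. We do not know whether (1.1) and (1.2) extend to general $\phi$-mixing sequences, and the non-mixing models of [24] are not covered.

Section 2 constructs the couplings. Section 3 proves the weak transport inequality and the exponential inequalities. Section 4, which uses only Section 2.3, treats symmetrization and gives the examples. Section 5 contains the oracle inequalities. Throughout, $C$ is a numerical constant that may change from line to line.

## 2. Trajectory couplings and splitting

### 2.1. A dominated coupling of trajectories

Let $P$ be the law of $(X_1,\dots,X_n)$. For $k\ge1$ set
$$
\phi(k)=\max_i\ \sup\big\{|P(B\mid A)-P(B)| :\ A\in\sigma(X_j,\,j\le i),\ P(A)>0,\ B\in\sigma(X_j,\,j\ge i+k)\big\}.
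$$
Thus $\phi(k)=0$ for $k\ge n$. Put $\phi(0)=1$ and $\Phi=\sum_{k\ge0}\sqrt{\phi(k)}$. The letters $s,t$ always denote powers of two, and $\omega_t=\phi(\lfloor t/2\rfloor)$. By monotonicity,
$$
\sum_t t\sqrt{\omega_t}\le 4\Phi. \tag{2.1}
$$

In Sections 2.1 and 2.2 the space $E$ is finite, and intervals of indices are intersected with $[1,n]$. Fix $i$ and a past $y\in E^{i-1}$ of positive probability. Write $p(a)=P(X_i=a\mid y)$ and $P_a=P(\cdot\mid y,X_i=a)$. For each $t$ let
$$
I=[i,i+t),\qquad J=[i+t,i+2t),\qquad F=[i+2t,n].
$$
The next lemma modifies Goldstein's maximal coupling [6]. The left half of the disagreement window becomes dominated by a prediction from the past, and the right half by a prediction from the future.

**Lemma 2.1.** *For $a,a'$ in the support of $p$, there is a law $\pi_{aa'}$ of a triple $(U,U',T)$ with $U\sim P_a$, $U'\sim P_{a'}$ and $U=U'$ outside $[i,i+2T)$. The law $\pi_{a'a}$ is obtained by exchanging $U$ and $U'$. For every $t$ and $v$,*
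$$
\pi_{aa'}(T=t)\le C\omega_t, \tag{2.2}
$$
$$
\begin{aligned}
\pi_{aa'}(U'_I=v,\,T=t\mid U)&\le4P_{a'}(X_I=v),\\
\pi_{aa'}(U'_J=v,\,T=t\mid U)&\le4P(X_J=v\mid X_F=U_F).
\end{aligned} \tag{2.3}
$$

*Proof.* For $\nu\in\{P_a,P_{a'}\}$, call $x$ *good* for $\nu$ at scale $t$ if
$$
\nu(x_I,x_F)\le2\nu(x_I)P(x_F)\quad\text{and}\quad\nu(x_J,x_F)\le2P(x_J,x_F).
$$
If two laws $\nu_1,\nu_2$ are at total variation distance $d$, then $\nu_1(\nu_1>2\nu_2)\le2d$. Hence $\nu(\text{bad})\le4\phi(t)$.

We match the masses of $P_a$ and $P_{a'}$ in stages $t=1,2,4,\dots$. At stage $t$ we work separately in each fibre $\{x_F=z\}$. Let $\gamma$ be the mass already matched in this fibre whose two trajectories are both good at scale $t$. Let $M$ be its total and $\gamma_1,\gamma_2$ its margins. Let $\rho_1,\rho_2$ be the unmatched good parts of $P_a$ and $P_{a'}$ in the fibre, the larger being scaled down so that both have mass $M'$.

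If $M+M'<P(z)/2$, do nothing. Otherwise replace $\gamma$ by
$$
\frac{M}{M+M'}\,\gamma+\frac{\gamma_1\otimes\rho_2+\rho_1\otimes\gamma_2+\rho_1\otimes\rho_2}{M+M'},
$$
and give the second term the label $T=t$. The new margins are $\gamma_1+\rho_1$ and $\gamma_2+\rho_2$. The second term has mass at most $2M'$. It is carried by good pairs and is bounded by $2P_a\otimes P_{a'}/P(z)$. Later stages can only decrease it, so (2.3) holds.

Now put
$$
e(z)=\sum_{\nu\in\{P_a,P_{a'}\}}\big(\nu(\text{bad},z)+|\nu(z)-P(z)|\big).
$$
Then $\sum_ze(z)\le12\phi(t)$ and $M+M'\ge P(z)-e(z)$. If the replacement is made, the mass left unmatched in the fibre is at most $2e(z)$. If it is not, then $e(z)>P(z)/2$ and this mass is at most $P_a(z)\le3e(z)$. So at most $36\phi(t)$ is unmatched after stage $t$. This gives (2.2) and shows that the construction ends. It is symmetric in $a,a'$. ∎

### 2.2. A Markov interpolation

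Let $Q\ll P$ and let $H=\mathcal K(Q|P)$ be the relative entropy. For a past $y$ with $Q(y)>0$, put
$$
u(a)=\frac{Q(X_i=a\mid y)}{p(a)},\qquad\Delta_i(y)=\sum_ap(a)\big(\sqrt{u(a)}-1\big)^2,\qquad H_i=Q[\Delta_i].
$$
Entropy dominates the squared Hellinger distance, so $\sum_iH_i\le H$ by the chain rule. Also
$$
\sum_{a,a'}p(a)p(a')\big(\sqrt{u(a)}-\sqrt{u(a')}\big)^2\le2\Delta_i(y). \tag{2.4}
$$

Let $P^i$ be the law that follows $Q$ up to time $i$ and the conditional laws of $P$ afterwards. As in [16, 21], we pass from $P^0=P$ to $P^n=Q$ one coordinate at a time. The one-step coupling is in the spirit of [22]. Draw a common past $y$ from $Q$, and then draw $(X^i,X^{i-1},T_i)$ as follows:

- with weight $(u(a)-u(a'))_+\,p(a)p(a')$, from $\pi_{aa'}$;
- with weight $r(a)=p(a)\sum_{a'}p(a')\min(u(a),u(a'))$, take $X^i=X^{i-1}\sim P_a$ and $T_i=0$.

Since $(u(a)-u(a'))_++\min(u(a),u(a'))=u(a)$, the margins are $P^i$ and $P^{i-1}$. Glue these laws into a Markov chain $(X^0,\dots,X^n)$, with $T_i$ attached to the $i$th transition. Write $Y=X^n$ and $W_i=[i,i+2T_i)$. Then $X^i$ agrees with $Y$ up to time $i$, and with $X^{i-1}$ outside $W_i$.

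For $j\ge1$ define
$$
\theta_j=\sum_{i\le j\wedge n}\sqrt{H_i}\sum_{t:\,2t>j-i}\sqrt{\omega_t}.
$$
By Young's inequality and (2.1),
$$
\sum_j\theta_j^2\le C\Phi^2H. \tag{2.5}
$$

**Lemma 2.2.** *For all $i,k,t,j$,*
$$
\big\|\mathbb P(T_i=t\mid X^k)\big\|_2\le C\sqrt{\omega_tH_i},\qquad
\Big\|\sum_{i}\mathbb P(j\in W_i\mid X^k)\Big\|_2\le C\theta_j .
$$

*Proof.* The second bound follows from the first. By the Markov property and Jensen's inequality, it is enough to treat $k=i$ and $k=i-1$.

If $X^i=x$ and $x_i=a$, the conditional probability equals $\sum_{a'}p(a')(1-u(a')/u(a))_+\,\pi_{aa'}(T=t\mid U=x)$. By Jensen's inequality, its square is at most
$$
\frac4{u(a)}\sum_{a'}p(a')\big(\sqrt{u(a)}-\sqrt{u(a')}\big)^2\pi_{aa'}(T=t\mid U=x).
$$
If $X^{i-1}=x$ and $x_i=a'$, it equals $\sum_ap(a)(u(a)-u(a'))_+\,\pi_{aa'}(T=t\mid U'=x)$. By Cauchy–Schwarz and $\sum_ap(a)u(a)=1$, its square is at most
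$$
4\sum_ap(a)\big(\sqrt{u(a)}-\sqrt{u(a')}\big)^2\pi_{aa'}(T=t\mid U'=x).
$$
Integrate, and use (2.2) and (2.4). ∎

### 2.3. Splitting

Let $(X_j)_{j\ge0}$ be a Markov chain on a Polish space satisfying (D), and put $b=m\lceil2/\delta\rceil\le3\tau$. *Block* $k$ consists of the times $(k-1)b<j\le kb$. Composing (D) with itself, we see that the law of $X_{kb}$ given $X_{(k-1)b}$ has a component of mass at least $1-e^{-2}>2^{-1/2}$ that does not depend on the starting point. Let $\nu'_k$ be this component, normalized.

For $\lambda\le2^{-1/2}$, the *split chain* with parameter $\lambda$ [19] is built from iid Bernoulli$(\lambda)$ coins $c_k$ and independent uniform variables. If $c_k=1$, draw $X_{kb}$ from $\nu'_k$. Otherwise draw it from the residual kernel. Then fill in the block from its conditional law given the two endpoints.

We call $k$ a *cut* if $c_k=1$, and we denote the cuts by $r_1<r_2<\cdots$, with $r_0=0$. *Cycle* $l$ consists of the blocks $r_{l-1}<k\le r_l$. The blocks after a cut do not depend on the earlier coins.

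## 3. Weak transport inequalities

### 3.1. Weights at both ends of the coupling

We return to the setting of Section 2.2. Let $\mathcal A$ be a finite family of $\alpha=(\alpha_1,\dots,\alpha_n)$ with $\alpha_j:E\to[0,1]$, and set
$$
V=P\Big[\max_{\alpha\in\mathcal A}\sum_j\alpha_j(X_j)^2\Big],\qquad V'=V+\Phi^2H,\qquad\kappa_t=\sqrt t\sum_{s\ge t}\sqrt{s\,\omega_s}.
$$
Note that $t\sqrt{\omega_t}\le\kappa_t$, and that $\sum_t\kappa_t\le C\Phi$ by (2.1).

**Theorem 3.1.** *Let $\alpha$ be a random element of $\mathcal A$ that is a function of $X^0$, or a function of $X^n$. For every $t$,*
$$
\mathbb E\sum_i\mathbf 1_{T_i=t}\sum_{j\in W_i}\big(\alpha_j(X^i_j)+\alpha_j(X^{i-1}_j)\big)\le C\kappa_t\sqrt{HV'}. \tag{3.1}
$$
*Consequently the coupling $(X,Y)=(X^0,X^n)$ of $P$ and $Q$ satisfies*
$$
\mathbb E\sum_j\big(\alpha_j(X_j)+\alpha_j(Y_j)\big)\mathbf 1_{X_j\ne Y_j}\le C\Phi\sqrt{H(V+\Phi^2H)}. \tag{3.2}
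$$

When $\alpha$ is chosen by $Y$, the term $\alpha_j(Y_j)$ is the one treated in [16, 21, 24]. The new term is $\alpha_j(X_j)$. To bound it, we show that many replacement windows can be placed together in one trajectory of law $P$. This fails for some windows. We sort those by the spacing $s$ that they require, and each spacing has small probability given the past.

### 3.2. Two lemmas on replacement windows

In this subsection $t\le s$ are fixed, and $I,J,F$ depend on $i$ and $t$. For a window $v$ we write $\alpha^2(v)=\sum_j\alpha_j(v_j)^2$.

**Lemma 3.2.** *There are sets $\mathcal B_i^{t,s}(Y)\subset E^I$ such that $Q(v\in\mathcal B_i^{t,s}(Y)\mid Y_{\le i})\le C\phi(s)$ whenever $P(X_I=v\mid Y_{<i})>0$, and*
$$
Q\Big[\max_{\alpha}\sum_i\sum_{v\notin\mathcal B^{t,s}_i(Y)}P(X_I=v\mid Y_{<i})\,\alpha^2(v)\Big]\le CsV'.
$$

*Proof.* It suffices to bound by $CV'$ the sum over one residue class $\Lambda$ modulo $2s$.

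Start from $S^n=Y$ and define $S^{n-1},\dots,S^0$ as follows. Apply to $S^i$ the backward transition $X^i\to X^{i-1}$ of Section 2.2. If $i\in\Lambda$, also resample the coordinates in $[i,i+t+s)$ from their conditional law under $P$ given all the others. Call the result $S^{i-1}$. The resampling preserves $P^{i-1}$. Hence $S^i\sim P^i$ and $S^i_{\le i}=Y_{\le i}$.

Let $i\in\Lambda$, and let $z$ be the part of $S^{i-1}$ from time $i+t+s$ on. Given $(Y,z)$, the window $S^{i-1}_I$ equals $v$ with probability
$$
P(v\mid Y_{<i})\,\frac{P(z\mid Y_{<i},v)}{P(z\mid Y_{<i})}.
$$
Say that $v$ is *blocked* if the ratio is less than $1/2$. Given $Y_{\le i}$, the law of $z$ is a mixture of the laws $P(\cdot\mid Y_{<i},a')$. This law, $P(\cdot\mid Y_{<i})$ and $P(\cdot\mid Y_{<i},v)$ are all within $\phi(s)$ of the unconditional law of these coordinates. Therefore $\mathbb P(v\text{ blocked}\mid Y_{\le i})\le6\phi(s)$.

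Define $\mathcal B_i^{t,s}(Y)=\{v:\mathbb P(v\text{ blocked}\mid Y)>1/2\}$. Markov's inequality gives the first assertion. Moreover, for any $\alpha=\alpha(Y)$,
$$
\sum_{v\notin\mathcal B_i^{t,s}(Y)}P(v\mid Y_{<i})\,\alpha^2(v)\le4\,\mathbb E\big[\alpha^2(S^{i-1}_I)\mid Y\big]. \tag{3.3}
$$

For $j\in I$, put $D_j=\mathbb P(S^0_j\ne S^{i-1}_j\mid S^{i-1})$. The later resamplings do not touch $j$. So Lemma 2.2, applied to the backward transitions, gives $\|D_j\|_2\le C\theta_j$. For $h\in[0,1]$ we have $h\le2h(1-D_j)+4D_j^2$. Since $Y$ and $S^0$ are independent given $S^{i-1}$,
$$
\mathbb E\,\alpha_j(S_j^{i-1})^2\le2\,\mathbb E\,\alpha_j(S^0_j)^2+C\theta_j^2 .
$$
The intervals $I$ are disjoint for $i\in\Lambda$, and $S^0\sim P$. Sum over $j$, and use (3.3) and (2.5). ∎

**Lemma 3.3.** *There are sets $\mathcal C_i^{t,s}(x)\subset E^J$, depending only on $x_{\ge i+2t+s}$, such that $P(v\in\mathcal C_i^{t,s}(X))\le C\phi(s)$ whenever $P(X_J=v)>0$, and*
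$$
P\Big[\max_\alpha\sum_i\sum_{v\notin\mathcal C_i^{t,s}(X)}P(X_J=v\mid X_F)\,\alpha^2(v)\Big]\le CsV.
$$

*Proof.* Fix a residue class $i_1<i_2<\cdots$ modulo $2s$, with intervals $J_k$ and $F_k$. Given $X\sim P$, draw independently windows $\rho_k$ with law $P(X_{J_k}\in\cdot\mid X_{F_k})$.

By descending induction, we construct $S_k$ from $\rho_k$, $S_{>k}$ and fresh randomness, so that $(S_k,S_{>k})$ has the law $\Pi$ of $(X_{J_k},X_{J_{k+1}},\dots)$. Let $\Pi'$ be the law of $(\rho_k,S_{>k})$. Both of its margins agree with those of $\Pi$. Put $\chi=\min(1,\Pi/\Pi')$, with $\chi=1$ where $\Pi'=0$. Take $S_k=\rho_k$ with probability $\chi(\rho_k,S_{>k})$. Otherwise draw $S_k$ proportionally to $(\Pi-\Pi')_+(\cdot,S_{>k})$.

The variable $S_{>k}$ depends on $X$ only through $X_{\ge i_k+2t+2s}$, and $(\rho_k,X_{F_k})$ has the law of $(X_{J_k},X_{F_k})$. So $\Pi'(\cdot\mid v)$ and $\Pi(\cdot\mid v)$ are both within $\phi(s)$ of the law of $S_{>k}$. It follows that $\mathbb E[1-\chi(v,S_{>k})]\le3\phi(s)$.

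Define $\mathcal C_{i_k}^{t,s}(X)=\{v:\mathbb E[\chi(v,S_{>k})\mid X]<1/2\}$. Markov's inequality gives the first assertion. Given $X$, the variables $\rho_k$ and $S_{>k}$ are independent. Hence, for any $\alpha=\alpha(X)$, the expected sum over the residue class is at most $2\,\mathbb E\sum_k\alpha^2(S_k)\le2V$. ∎

### 3.3. Proof of Theorem 3.1

If $\alpha$ is a function of $X^n$, call $X^i$ the *near* state and $X^{i-1}$ the *far* state of the $i$th transition. If it is a function of $X^0$, exchange these names. In both cases, $\alpha$ is independent of the far state and of $T_i$, given the near state.

*Step 1: the near state.* Let $V_Q$ be defined like $V$, with $Q$ in place of $P$. Take the maximizing $\alpha$ for $Y$ and use
$$
\alpha_j(Y_j)^2\le\alpha_j(X^0_j)^2+\alpha_j(Y_j)\mathbf 1_{X^0_j\ne Y_j}.
$$
Lemma 2.2 and (2.5) give $V_Q\le V+C\Phi\sqrt{V_QH}$. Hence $V_Q\le CV'$.

Suppose that $\alpha=\alpha(X^n)$; the other case is identical. We have $\alpha_j(X^i_j)\le\alpha_j(Y_j)+\mathbf 1_{X^i_j\ne Y_j}$. By conditional independence and Lemma 2.2,
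$$
\mathbb E\big[\mathbf 1_{T_i=t}\,\alpha_j(X^i_j)\big]\le C\sqrt{\omega_tH_i}\,\big(\|\alpha_j(Y_j)\|_2+\theta_j\big).
$$
Summing over $i$ and $j\in[i,i+2t)$ gives at most $Ct\sqrt{\omega_t}\sqrt{HV'}$.

*Step 2: reduction for the far state.* Call $(y,a,a')$ *moderate* if $\Delta_i(y)\le1/100$ and $u(a),u(a')\in[1/2,2]$. If $u(a)$ or $u(a')$ lies outside this interval, then
$$
(u(a)-u(a'))_+\le C\big(\sqrt{u(a)}-1\big)^2+C\big(\sqrt{u(a')}-1\big)^2.
$$
So the transitions that are not moderate have total weight at most $C\Delta_i(y)$. By (2.2), they contribute at most $Ct\omega_tH$ to (3.1).

Now enlarge the probability space. Given the whole chain, draw $B_i$ from $p=P(\cdot\mid Y_{<i})$, and then $(G^i,T_i')$ from $\pi_{Y_iB_i}(\,\cdot\mid U=X^i)$. Put $w_i=|u(Y_i)-u(B_i)|$ if $(Y_{<i},Y_i,B_i)$ is moderate, and $w_i=0$ otherwise. By (2.4), $\mathbb Ew_i^2\le CH_i$.

Given $y$, a moderate transition with near symbol $a$ and far symbol $a'$ has weight at most $|u(a)-u(a')|\,p(a)p(a')$. Its near and far states have law $\pi_{aa'}$. On the event $\{T_i=0\}$, the near state equals $X^i$ and has law $\sum_ar(a)P_a$. For moderate triples $p(u\ge1/2)\ge1/2$, so $r(a)\ge p(a)/4$. The law of $\alpha$ given the near state is the same in both situations. Hence the moderate transitions contribute at most
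$$
4\sum_i\mathbb E\Big[w_i\mathbf 1_{T'_i=t}\sum_{j\in I\cup J}\alpha_j(G^i_j)\Big].
$$
Note that $w_i$ is a function of $(Y_{\le i},B_i)$. Given these variables, $(X^i,G^i,T_i')$ has law $\pi_{Y_iB_i}$.

*Step 3: the left halves.* Let $\sigma_i$ be the smallest $s\ge t$ such that $G^i_I\notin\mathcal B_i^{t,s}(Y)$. Then
$$
\mathbb P(T_i'=t,\ \sigma_i=s\mid Y_{\le i},B_i)\le C\omega_s. \tag{3.4}
$$
For $s=t$ this is (2.2). For $s>t$ the event forces $G^i_I\in\mathcal B_i^{t,s/2}(Y)$, and we use (2.3) and the first assertion of Lemma 3.2. The same argument shows that $\sigma_i$ is almost surely finite on $\{T_i'=t\}$, because $\phi(s)=0$ for $s\ge n$.

Averaging (2.3) over $B_i$ shows that, given the whole chain, $\mathbb P(G^i_I=v,\,T'_i=t)\le4P(v\mid Y_{<i})$. By Cauchy–Schwarz, (3.4) and Lemma 3.2,
$$
\begin{aligned}
\sum_i\mathbb E\Big[w_i\mathbf 1_{T_i'=t,\,\sigma_i=s}\sum_{j\in I}\alpha_j(G^i_j)\Big]
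&\le C\sqrt{\omega_sH}\,\Big(t\sum_i\mathbb E\big[\mathbf 1_{T_i'=t,\,\sigma_i=s}\,\alpha^2(G^i_I)\big]\Big)^{1/2}\\
&\le C\sqrt{ts\,\omega_s\,HV'}.
\end{aligned} \tag{3.5}
$$
The sum over $s\ge t$ is $C\kappa_t\sqrt{HV'}$.

*Step 4: the right halves.* Let $N_i=\{X^i_F\ne X^0_F\}$. On $N_i$, some $W_{i'}$ with $i'\le i$ contains $i+2t$. Hence $\|\mathbb P(N_i\mid X^i)\|_2\le C\theta_{i+2t}$. Given $X^i$, this event is independent of $(w_i,T'_i)$. So the events $N_i$ contribute at most
$$
Ct\sum_i\sqrt{\omega_tH_i}\ \theta_{i+2t}\le Ct\sqrt{\omega_t}\,\Phi H .
$$

Let $\sigma'_i$ be the smallest $s\ge t$ such that $G^i_J\notin\mathcal C_i^{t,s}(G^i)$. Given $(Y_{\le i},B_i)$, the trajectory $G^i$ has law $P_{B_i}$. Conditionally on its coordinates before $i+2t$, those from $i+2t+s$ on are within $\phi(s)$ of their unconditional law. So (3.4) holds for $\sigma_i'$, by (2.2) and Lemma 3.3.

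On $\{T_i'=t\}\setminus N_i$ we have $G^i_F=X^i_F=X^0_F$, and thus $\mathcal C_i^{t,s}(G^i)=\mathcal C_i^{t,s}(X^0)$. The second bound in (2.3) and Lemma 3.3 now give (3.5) for the right halves outside $N_i$.

Every contribution is at most $C\kappa_t\sqrt{HV'}$, which proves (3.1). If $X_j\ne Y_j$, then $X_j=X_j^{i-1}$ for the first $i$ with $j\in W_i$, and $Y_j=X^i_j$ for the last. Summing (3.1) over $t$ gives (3.2). ∎

### 3.4. Exponential inequalities

We use Marton's argument. Suppose that $|Q[Z]-P[Z]|\le A\sqrt H+BH$ for all $Q\ll P$. Conditioning $P$ on either tail event shows that
$$
P\big(|Z-P[Z]|>A\sqrt x+Bx\big)\le2e^{-x},\qquad x>0. \tag{3.6}
$$

**Corollary 3.4.** *Let $X_1,\dots,X_n$ have arbitrary law, and let $g=(g_1,\dots,g_n)$ range over a countable class with $|g_j|\le1$. Put $Z=\sup_g\sum_jg_j(X_j)$ and $V=\mathbb E\sup_g\sum_jg_j(X_j)^2$. Then*
$$
\mathbb P\big(|Z-\mathbb EZ|>C(\Phi\sqrt{Vx}+\Phi^2x)\big)\le2e^{-x},\qquad x>0.
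$$

*Proof.* By approximation, we may assume that the class is finite and that its functions take finitely many values. Replacing $X_j$ by $(g_j(X_j))_g$ does not increase $\phi$, so we may take $E$ finite. If $g$ attains the maximum for $Y$, then
$$
Z(Y)-Z(X)\le\sum_j\big(|g_j(X_j)|+|g_j(Y_j)|\big)\mathbf 1_{X_j\ne Y_j}.
$$
The same bound holds with $X$ and $Y$ exchanged. Apply (3.2) and (3.6). ∎

For a homogeneous chain with invariant law $\mu$, let $\sigma^2(g)=\lim_n n^{-1}\operatorname{Var}_\mu\big(\sum_{j\le n}g(X_j)\big)$.

**Theorem 3.5.** *Let $(X_j)_{j\ge0}$ be a homogeneous chain satisfying (D), with any initial law. Assume that $|g|\le1$ and $\mu[g]=0$ for all $g\in\mathcal G$. Put $Z=\sup_g|\sum_{j=1}^ng(X_j)|$ and $\sigma^2=\sup_g\sigma^2(g)$. For $x\ge1$,*
$$
\mathbb P\Big(|Z-\mathbb EZ|>C\big(\sqrt{(n\sigma^2+\tau\,\mathbb EZ)x}+\tau x\big)\Big)\le2e^{-x}.
$$

Centering by $\mathbb Eg(X_j)$ instead of $\mu[g]$ changes $Z$ by at most $C\tau$, so this is (1.2).

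*Proof.* We may assume that $\mathcal G$ is finite and symmetric. Changing $Z$ by at most $b$, we may also assume that $n=Nb$. Split the chain with $\lambda=1/2$, so that its kernel $K$ satisfies $K^b=(\nu'+K')/2$, with $K'$ the residual kernel. Let $\|\cdot\|$ denote the maximum of the absolute value over $g$.

*Step 1: a martingale.* As in [7], put $\hat g=\sum_{k\ge1}K^kg$. By (D), $|\hat g|\le2\tau$. The process
$$
M_j=\sum_{i=1}^jg(X_i)+\hat g(X_j)-\hat g(X_0)
$$
is a martingale, and $\mathbb E_\mu M_j^2=j\sigma^2(g)$. The variables $D_k=(M_{kb}-M_{(k-1)b})/(7\tau)$ are martingale differences for the split chain, with $|D_k|\le1$. Put $Z'=\max_g\sum_{k\le N}D_k(g)$. Then $|Z-7\tau Z'|\le4\tau$.

*Step 2: transport.* Let $A_k(g)$ be the sum of the $D_{k'}(g)$ over the blocks $k'\le k$ in the cycle of $k$. Put $\xi_k=(c_k,(A_k(g))_g)$. Two copies of the split chain with different pasts can be made to agree from the next cut on. Hence $(\xi_k)$ has $\phi(k)\le2^{1-k}$. To make the state space finite, we round the $D_k$ towards zero on a grid, and we let the mesh tend to $0$ at the end of this step.

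Put $e_k=c_k$ for $k<N$ and $e_N=1$. Then $\sum_{k\le N}D_k=\sum_{k\le N}e_kA_k$. Set $\alpha_k(\xi_k)=e_k\min(1,|A_k(g)|)$.

Let $\xi,\xi'$ be trajectories of positive probability that agree outside $W=[i,i+2t)$. Since $D_k=A_k-(1-c_{k-1})A_{k-1}$, their increments agree outside $[i,i+2t]$. So their sums $\sum_k D_k(g)$ differ by at most
$$
\min\Big(6t,\ \sum_{k\in W}\big(e_k|A_k|+e'_k|A'_k|\big)\Big)\le6t\sum_{k\in W}\big(\alpha_k(\xi_k)+\alpha_k(\xi'_k)\big).
$$
Take the maximizing $g$ for one end of the interpolation and telescope along it. Here $\Phi\le C$ and $\sum_tt\kappa_t\le C$. Therefore (3.1) and (3.6) give
$$
\mathbb P\big(|Z'-\mathbb EZ'|>C(\sqrt{Vx}+x)\big)\le2e^{-x},\qquad
V\le2+\mathbb E\max_g\sum_{l=2}^N\min(1,G_l^2), \tag{3.7}
$$
where $G_l$ is the sum of the $D_k$ over cycle $l$.

*Step 3: the variance term.* The states $\zeta_l=X_{r_lb}$, $l\ge1$, are iid. Given them, the cycles are independent, and the law of cycle $l\ge2$ depends only on $(\zeta_{l-1},\zeta_l)$. Optional stopping gives $\mathbb E[G_l\mid\zeta_{l-1}]=0$. Since $\mu=\sum_{k\ge0}2^{-k-1}\nu'K'^k$, it also gives
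$$
\mathbb EG_l^2=2\,\mathbb E_\mu D_1^2=\frac{2b\,\sigma^2(g)}{49\tau^2}.
$$

Let $\Lambda$ be a residue class modulo $3$ in $[2,N]$. The $G_l$, $l\in\Lambda$, are independent and centered, and the map $x\mapsto\min(1,x^2)$ is $2$-Lipschitz. The symmetrization and contraction inequalities for independent variables [11, Lemma 6.3 and Theorem 4.12] give
$$
\mathbb E\max_g\sum_{l\in\Lambda}\min(1,G_l^2)\le\frac{Cn\sigma^2}{\tau^2}+C\,\mathbb E\Big\|\sum_{l\in\Lambda}G_l\Big\|.
$$

Let $\mathcal F'$ be generated by the $\zeta_{l-1}$, $l\in\Lambda$. Let $\mathcal F$ be generated by $\mathcal F'$ and the cycles $l\in\Lambda$. For a cycle that precedes one in $\Lambda$, both conditional expectations of $G_l$ equal $\mathbb E[G_l\mid\zeta_l]$. For the other cycles outside $\Lambda$, both vanish. For $l\in\Lambda$, we have $\mathbb E[G_l\mid\mathcal F']=0$. Hence, with $S=\sum_{l=2}^NG_l$,
$$
\sum_{l\in\Lambda}G_l=\mathbb E[S\mid\mathcal F]-\mathbb E[S\mid\mathcal F'].
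$$

It remains to bound $\mathbb E\|S\|\le2+\mathbb E\|\sum_{k\le r_N}D_k\|$. Cut the last sum into pieces of length $N$. The norm of a martingale is a submartingale, so
$$
\mathbb E\Big\|\sum_{k\le r_N}D_k\Big\|\le\sum_{q\ge0}\mathbb P(r_N>qN)\ \sup_{y\in E}\mathbb E_yZ'\le3\,(\mathbb EZ'+4).
$$
We used $\mathbb Er_N=2N$, and the coupling of two initial laws at the first cut. Thus $V\le C(n\sigma^2/\tau^2+\mathbb EZ/\tau+1)$. Insert this in (3.7) and multiply by $7\tau$. ∎

## 4. Symmetrization

### 4.1. The inequality

Let $\overline R_n=\sup_{x_1,\dots,x_n}\mathbb E\sup_g|\sum_j\varepsilon_jg(x_j)|$ be the worst-case Rademacher average.

**Theorem 4.1.** *For every Markov chain satisfying (D), homogeneous or not, and every class $\mathcal G$,*
$$
\mathbb EZ_n\le C\sqrt\tau\,\min\big(L_nR_n,\ \overline R_n\big).
$$

Regeneration provides one sign per cycle, and a long cycle seems to require many aligned signs. However, a cycle that continues for $t$ further blocks is as rare as $t$ aligned signs. We exchange one event for the other, once for each dyadic $t$.

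*Proof.* Write $[x]$ for the point mass at $x$ and $\|\beta\|=\sup_g|\beta[g]|$. Let $\beta_k$ be the sum of the $[X_j]$ over the times $j\le n$ in block $k$. Put $N=\lceil n/b\rceil$ and $R^\flat=\mathbb E\|\sum_k\varepsilon_k\beta_k\|$. We use the contraction principle [11, Theorem 4.4]: coefficients in $[-1,1]$ that are independent of the signs do not increase such an average.

Attach independent signs to the $b$ times of each block, and condition on their majority, breaking ties at random. The conditional expectation of each sign is the majority times $\mathbb E|\varepsilon_1+\dots+\varepsilon_b|/b\ge1/(C\sqrt b)$. By Jensen's inequality,
$$
R^\flat\le C\sqrt b\,R_n. \tag{4.1}
$$

*Step 1: one sign per cycle.* Take two independent copies of the chain, each split with parameter $2^{-1/2}$. Let $c_k$ be the product of their coins. With these coins, each copy is a split chain with parameter $1/2$. Given $(c_k)$, the pairs of cycles whose indices have the same parity are independent, and the two members of each pair are exchangeable. The usual symmetrization, applied to each parity, gives
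$$
\mathbb EZ_n\le4\,\mathbb E\Big\|\sum_l\varepsilon_l\sum_{k\in\text{cycle }l}\beta_k\Big\|. \tag{4.2}
$$

*Step 2: types.* For dyadic $t$ let $e_t(k)=t(\lceil k/t\rceil+1)$. This increases with $t$, and $e_t(k)\ge k+t$. Let $t^*$ be the smallest dyadic integer that is at least $\log_2N$. We give block $k$

- type $0$ if there is a cut in $[k,e_1(k)]=\{k,k+1\}$;
- type $t<t^*$ if there is no cut in $[k,e_t(k)]$ but there is one in $[k,e_{2t}(k)]$;
- type $\infty$ if there is no cut in $[k,e_{t^*}(k)]$.

We split the sum in (4.2) by type. Blocks of type $0$ with the same parity lie in different cycles, so type $0$ contributes at most $2R^\flat$. The coins after $k$ are independent of $\beta_k$, and $\mathbb E\|\beta_k\|\le R^\flat$. So type $\infty$ contributes at most $N2^{-t^*}R^\flat\le R^\flat$.

*Step 3: type $t$.* Let $I_i=((i-1)t,it]$, an interval of block indices. For $k\in I_i$ we have $e_t(k)=(i+1)t$. The value $e_{2t}(k)$ depends only on $i$ and equals $(i+2)t$ or $(i+3)t$. Let $F_i$ be the event that $I_{i+1}$ has no cut, and $K_i$ the event that $((i+1)t,e_{2t}(k)]$ has one. The blocks of type $t$ in $I_i$ sum to
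$$
\mathbf 1_{F_i}v_i,\qquad v_i=\mathbf 1_{K_i}\sum_{k\in I_i}\mathbf 1_{\{\text{no cut in }[k,it]\}}\,\beta_k .
$$
They all belong to one cycle, which ends before $I_{i+4}$. So if $i$ ranges over a residue class $\Lambda$ modulo $4$, the corresponding signs are independent.

The events $K_i$, $i\in\Lambda$, do not involve the coins of any $I_{i'+1}$ with $i'\in\Lambda$. Condition on all the uniform variables, and on all the coins except those of the intervals $I_{i+1}$ for which $i\in\Lambda$ and $K_i$ occurs. Each such interval is followed by a cut before $I_{i+4}$. Therefore every $v_i$, $i\in\Lambda$, is determined by the conditioning. The events $F_i$ with $K_i$ occurring remain independent, each of probability $2^{-t}$. The contribution of $\Lambda$ is thus
$$
\mathbb E\Big\|\sum_{i\in\Lambda}\varepsilon_i\eta_iv_i\Big\|, \tag{4.3}
$$
where the $\eta_i$ are Bernoulli$(2^{-t})$ variables, independent of each other and of everything else.

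Take new independent signs $\varepsilon'_k$. Let $\bar\varepsilon_i$ be their common value on $I_i$ if they all agree there, and $0$ otherwise. Then $\mathbb E[\varepsilon'_k\mid\bar\varepsilon_i]=\bar\varepsilon_i$ for $k\in I_i$. Moreover $\bar\varepsilon_i$ is symmetric and is nonzero with probability $2^{1-t}\ge2^{-t}$. By contraction, Jensen's inequality and contraction again,
$$
\mathbb E\Big\|\sum_{i\in\Lambda}\varepsilon_i\eta_iv_i\Big\|\le\mathbb E\Big\|\sum_{i\in\Lambda}\bar\varepsilon_iv_i\Big\|\le\mathbb E\Big\|\sum_k\varepsilon'_k\beta_k\Big\|=R^\flat .
$$
Each type therefore contributes at most $4R^\flat$. There are at most $CL_n$ types, so (4.1) gives the first bound.

*Step 4: the worst-case bound.* Repeating each of $k\le n$ points $\lfloor n/k\rfloor$ times shows that $\overline R_k\le C\sqrt{k/n}\,\overline R_n$. Each $v_i$ is a sum of at most $T=\min(tb,n)$ point masses. The number $k$ of nonzero terms in (4.3) has mean at most $2^{1-t}n/T$. By convexity, (4.3) is at most
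$$
T\,\mathbb E\overline R_k\le C\sqrt{tb\,2^{-t}}\ \overline R_n .
$$
This is summable in $t$. Types $0$ and $\infty$ are covered by (4.1). ∎

### 4.2. Examples

**Proposition 4.2.** *There are $c>0$ and $N_0$ with the following property. For all $m\ge1$ and $n=mN$ with $N\ge N_0$, there are a chain satisfying (D) with this $m$ and $\delta=1/2$, and a finite class, such that*
$$
\mathbb EZ_n\ge c\sqrt\tau\,L_nR_n>0.
$$
*For $m=1$ the chain is homogeneous.*

*Proof.* Let $Y_k$ be a pair (label, age), with $Y_0=(0,1)$. At each step, with probability $1/2$ the age increases by one. Otherwise a new run starts, with age $1$ and a label uniform in $\{1,\dots,n^3\}$. Put $X_j=Y_{\lceil j/m\rceil}$. Then (D) holds with $\delta=1/2$.

Let $\ell=\lfloor\log_2N\rfloor$. For $1\le a\le n^3$, define
$$
g_a(a',h)=\frac{\mathbf 1_{a'=a,\ h\le\ell}}{\ell-h+1}.
$$
Then $\sum_{j\le n}\mathbb Eg_a(X_j)\le1$.

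Consider the events that a run of length at least $\ell$ starts at $k$, for $k\le N-\ell+1$. Each has probability $2^{-\ell}$, and any two are disjoint or independent. Their expected number is at least $1/2$, so by the second moment method one of them occurs with probability at least $1/3$. In that case some $g_a$ has sum at least $m\log\ell$. Hence $\mathbb EZ_n\ge(m\log\ell-1)/3$.

Two runs share a label with probability at most $1/n$, which contributes at most $1$ to $R_n$. Otherwise each $g_a$ sees at most one run. Suppose that this run reaches age $\ell-k$, and no higher age in $[1,\ell]$, by time $n$. Its Rademacher sum is then sub-Gaussian, with variance factor
$$
m\sum_{d>k}d^{-2}\le\frac{2m}{k+1}.
$$
The expected number of such runs is at most $2^{k+2}$. So for $z\ge3$, the probability that one of these sums exceeds $z\sqrt m$ in absolute value is at most
$$
\sum_{k\ge0}2^{k+3}e^{-z^2(k+1)/4}\le Ce^{-z^2/4}.
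$$
Thus $R_n\le C\sqrt m$. ∎

**Example 4.3 (a spectral gap is not enough).** For any sequence, the argument for (4.1) with a single block gives $\mathbb EZ_n\le C\sqrt n\,R_n$. A spectral gap does not improve this.

By [15], there are $d$-regular graphs with $d\ge n^2$, girth larger than $2n$ and at least $n^2$ vertices, whose nontrivial normalized eigenvalues are at most $2/\sqrt d$ in absolute value. Let $(X_j)$ be the stationary random walk on such a graph. Let $\mathcal G$ consist of the indicators of the paths with $n$ vertices.

With probability at least $1-1/n$ the walk does not backtrack. It is then such a path, and $Z_n\ge n-1$. By the girth condition, any other path meets it along an interval of times. Doob's inequality then gives $R_n\le4\sqrt n+1$.

## 5. Applications to oracle inequalities with fast rates

Let $(X_j)$ be a stationary homogeneous chain satisfying (D), with invariant law $\mu$. Let $\ell_\theta:E\to[0,1]$, $\theta\in\Theta$, be a countable or pointwise separable family of losses. Suppose that $\overline\theta$ minimizes the risk $\mu[\ell_\theta]$ and that $\hat\theta$ minimizes $\sum_{j\le n}\ell_\theta(X_j)$. Put $f_\theta=\ell_\theta-\ell_{\overline\theta}$, and define the local Rademacher average
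$$
\psi(r)=\frac1n\,\mathbb E\sup_{\mu[f_\theta]\le r}\Big|\sum_{j=1}^n\varepsilon_jf_\theta(X_j)\Big|.
$$

**Theorem 5.1.** *There is a numerical constant $C_0$ with the following property. Assume that $\sigma^2(f_\theta)\le B\mu[f_\theta]$ for all $\theta$, and that*
$$
C_0\sqrt\tau\,L_n\,\psi(r)\le r\qquad\text{for all }r\ge r^*.
$$
*Then for $x\ge1$, with probability at least $1-e^{-x}$,*
$$
\mu[\ell_{\hat\theta}]\le\mu[\ell_{\overline\theta}]+r^*+C_0\frac{(B+\tau)x}n .
$$

*Proof.* Put $r_0=r^*+C_0(B+\tau)x/n$, and let $r=2^kr_0$ with $k\ge1$. Let $Z(r)$ be the supremum of $|\sum_j(f_\theta(X_j)-\mu[f_\theta])|$ over $\mu[f_\theta]\le r$. If $C_0$ is large, Theorem 4.1 gives $\mathbb EZ(r)\le nr/4$.

Apply Theorem 3.5 to the functions $(f_\theta-\mu[f_\theta])/2$ at the level $2^kx\le nr/(C_0(B+\tau))$. For large $C_0$, it gives $Z(r)\le nr/2$ with probability at least $1-2e^{-2^kx}$. On this event we cannot have $r/2<\mu[f_{\hat\theta}]\le r$, because $\sum_jf_{\hat\theta}(X_j)\le0$. Finally, $\sum_{k\ge1}2e^{-2^kx}\le e^{-x}$. ∎

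**Remark 5.2.** Ibragimov's inequality [8] bounds the correlation at lag $k$ by $2\sqrt{\phi(k)}$, so $\sigma^2(f)\le C\tau\operatorname{Var}_\mu f$. The usual Bernstein condition $\operatorname{Var}_\mu f_\theta\le B_0\,\mu[f_\theta]$ therefore implies ours with $B=C\tau B_0$.

**Remark 5.3.** The function $\psi$ is defined exactly as for independent data. Any estimate of it that uses only the marginal law, or that holds for each fixed sample, applies unchanged. Consider least squares over a convex class of $[0,1]$-valued predictors spanning a space of dimension $d$, with responses in $[0,1]$. Contraction and Cauchy–Schwarz give $\psi(r)\le C\sqrt{dr/n}$, and the excess risk is at most $C\tau(dL_n^2+x)/n$. More generally, if $\psi(r)\le\sqrt{r\,r_1}$ for $r\ge r_1$, then one can take $r^*=C\tau L_n^2r_1$, whatever the class.
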